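\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Mpc}{Mp^{\mathrm c}}
\newcommand{\MUc}{MU^{\mathrm c}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\half}{\tfrac12}
\newcommand{\vgrad}{\operatorname{grad}^{\mathrm v}}

\begin{document}
\title{On the Growth of the Kernels of\\ Symplectic Dirac Operators}
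\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on a compact symplectic manifold of dimension $2n$, for every $\Mpc$-connection, the kernel of the symplectic Dirac operator on spinor fields of degree at most $q$ has dimension $O(q^{3n-1})$, and that all its eigenspinors of degree at most $q$ together span a space of dimension $O(q^{3n})$. Both exponents are optimal. We bound the growth of the kernel of the Dirac--Dolbeault operator by a curvature integral, with the optimal constant. On K\"ahler manifolds we determine the case of equality and identify this kernel with a space of holomorphic sections. In negative curvature we remove the restriction on the degree.
\end{abstract}

\tableofcontents

\section{Introduction}

Symplectic spinors go back to Kostant \cite{Kostant}, and the Dirac operator $D$ acting on them to K.~Habermann \cite{H95}; see also \cite{HH}. Cahen, Gutt and Rawnsley \cite{CGR} made $D$ available on every symplectic manifold by working with $\Mpc$-structures. A positive compatible almost complex structure $J$ grades the spinors by a polynomial degree. If the connection preserves $J$, then $D=D'+D''$, where the Dirac--Dolbeault operators $D'$ and $D''$ have degrees $+1$ and $-1$.

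The kernel of $D$ may be infinite dimensional on a compact manifold. Cahen, Gutt, La Fuente Gravy and Rawnsley \cite[Theorem 4.2]{CGLR} showed that it becomes finite dimensional once the degree is bounded, provided that the connection preserves $J$ and has vanishing torsion vector. Their argument does not estimate the dimension. The more explicit results known to us concern special spaces: Riemann surfaces \cite{H97,Korman}, projective spaces \cite{BHH,CGLR} and other homogeneous spaces \cite{Korman,CLMP}.

We find the optimal rate of growth, with no hypothesis on the connection. Let $\dim M=2n$ and let $h_q$ be the dimension of the kernel of $D'$ in degree $q$. Theorem \ref{thm:main} states that
\[
h_q\le(\K+o(1))\,q^{3n-2},\qquad
\dim\ker D|_{\deg\le q}\le\Bigl(\frac{\K}{3n-1}+o(1)\Bigr)q^{3n-1}.
\]
Here $\K$ is an explicit multiple of the integral of $\max(\kappa,0)^n$, and $\kappa$ is the holomorphic sectional curvature corrected by a torsion term. The theorem also shows that the eigenspinors of degree at most $q$, for all eigenvalues together, span a space of dimension $O(q^{3n})$. Theorem \ref{thm:neg} shows that in negative curvature only finitely many independent smooth eigenspinors exist, polynomial or not.

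The last section treats K\"ahler manifolds. Theorem \ref{thm:hol} computes the kernels of all powers of $D'$ in holomorphic terms; their dimensions depend on the metric only through the K\"ahler class. Theorem \ref{thm:rigid} shows that for $n\ge2$ and $\K>0$ the bound on $h_q$ is attained only by $\C P^n$ with a Fubini--Study metric. Proposition \ref{prop:cpn} shows that the three exponents and the constant for $h_q$ are optimal. For $\ker D$ and $n\geq 2$ we determine the best constant only up to a factor $2$; see Remark \ref{rem:open}.

The method is to view the kernel of $D'$ as a space of CR sections on the projectivised tangent bundle, and to prove for it an analogue of Demailly's holomorphic Morse inequality \cite{Demailly}. The rescaling argument is modelled on Berman's \cite{Berman}, on its adaptation to CR manifolds of codimension one by Hsiao and Marinescu \cite{HM}, and on the nilpotent approximation of \cite{RS}. Our CR structure has codimension $2n-2$, so we give a full proof. The exponent $3n-2$ is the CR dimension plus the codimension, as the Siegel type theorems of Hill and Nacinovich \cite{HN} suggest. Theorem \ref{thm:neg} uses the Fourier mode argument of Guillemin and Kazhdan \cite{GK}. The linear algebra in Theorem \ref{thm:hol} is that of Killing tensors on flat space \cite{Takeuchi,GL}, and the $\mathfrak{sl}_2$-action involved also appears in \cite{CLMP}.

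\section{Polynomial valued spinor fields}

\subsection{The operators}

Throughout, $(M,\omega)$ is a compact connected symplectic manifold of dimension $2n$, with an $\Mpc$-structure and a positive compatible almost complex structure $J$. We put $g=\omega(\cdot,J\cdot)$ and regard $TM$ as a Hermitian vector bundle. We use the Fock picture and the following facts from \cite[Section 4.1]{CGLR}.

The $\Mpc$-structure and $J$ determine a Hermitian line bundle $L$. The space $\Gamma^q$ of spinor fields of degree $q$ consists of the sections of $L\otimes S^q(T^{*(1,0)}M)$, that is, of the $L$-valued functions $\psi$ on $TM$ which are homogeneous complex polynomials of degree $q$ on each fibre. We write $\Gamma^{\le q}=\bigoplus_{j\le q}\Gamma^j$. Clifford multiplication is $cl(u)=c(u)-a(u)$, where $c(u)$ multiplies by $\frac1{2\hbar}\langle\cdot,u\rangle$ and $a(u)$ differentiates in the direction $u$. For an $\Mpc$-connection and an orthonormal frame $(e_k)_{k\le 2n}$, the Dirac operator is $D=\sum_k cl(e_k)\nabla_{Je_k}$.

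An $\MUc$-connection amounts to a linear connection $\nabla$ preserving $g$ and $J$, together with a Hermitian connection on $L$. For such a connection $D'=\sum_kc(e_k)\nabla_{Je_k}$, which can be written
\begin{equation}\label{eq:Dprime}
(D'\psi)(v)=\frac{i}{2\hbar}\,(\nabla_{v-iJv}\psi)(v).
\end{equation}
The symbol of $D'$ is injective, so $h_q=\dim\ker D'|_{\Gamma^q}$ is finite. If the torsion vector $\sum_kT(e_k,Je_k)$ vanishes, $D''=D-D'$ is the formal adjoint of $D'$.

\begin{definition}
Let $R$ and $T$ be the curvature and torsion of $\nabla$. For a unit vector $v$, let ${}^\perp$ denote the projection orthogonal to $v$ and $Jv$, and put
\[
H(v)=g(R(v,Jv)Jv,v),\qquad \kappa(v)=H(v)+\half\,|T(v,Jv)^\perp|^2 .
\]
With $\kappa_+=\max(\kappa,0)$, and $\operatorname{av}$ the average over the unit sphere of $T_xM$, set
\[
\K=\frac1{n!\,(n-1)!}\int_M\operatorname{av}\Bigl[\Bigl(\frac{\kappa_+}{2\pi}\Bigr)^{n}\Bigr]\,\frac{\omega^n}{n!}.
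\]
\end{definition}

\subsection{Arbitrary $\Mpc$-connections}

\begin{lemma}\label{lem:hat}
For any $\Mpc$-connection $\alpha$ there are a field $\Xi$ of complex cubic forms on $TM$ and an $\MUc$-connection $\hat\alpha$, with Dirac--Dolbeault operator $D'$, such that
\[
D=\Xi+D'+\text{terms which lower the degree}.
\]
If $\alpha$ is an $\MUc$-connection one can take $\Xi=0$ and $\hat\alpha=\alpha$.
\end{lemma}

\begin{proof}
Over the unitary frames, $\alpha$ is the sum of an $\MUc$-connection $\alpha_0$ and a tensorial $1$-form with values in the $J$-antilinear part of the symplectic Lie algebra. This part acts on spinors by combinations of the operators $cl(u)^2-cl(Ju)^2=2c(u)^2+2a(u)^2$. So $D$ has components of degrees $\pm3$ and $\pm1$. The component of degree $3$ is multiplication by a cubic form. The component of degree $1$ differs from the operator (\ref{eq:Dprime}) of $\alpha_0$ by an operator
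\[
\psi\longmapsto \lambda(v)\psi(v)+d\psi_v(\beta(v,v)),
\]
where $\lambda$ is complex linear, $\beta$ is complex bilinear and $d\psi_v$ is the fibre derivative.

Adding to $\alpha_0$ an imaginary $1$-form $\gamma$ and a $\mathfrak u(TM)$-valued $1$-form $A$ changes (\ref{eq:Dprime}) by $\frac i{2\hbar}$ times
\[
\gamma(v-iJv)\psi(v)-d\psi_v\bigl(A(v)v-JA(Jv)v\bigr).
\]
Every complex linear $1$-form $A'$ with values in $\mathfrak{gl}(TM,J)$ equals $u\mapsto A(u)-JA(Ju)$, where $A(u)$ is the skew-Hermitian part of $A'(u)$; the same holds for scalar forms. Hence $\gamma$ and $A$ can be chosen to produce $\lambda$ and $\beta$.
\end{proof}

From now on $D$ is the Dirac operator of $\alpha$, whilst $\nabla$, $D'$, $h_q$ and $\K$ refer to $\hat\alpha$.

\begin{definition}
Let $\E_q$ be the largest $D$-stable subspace of $\Gamma^{\le q}$. It contains every eigenspinor of $D$ of degree at most $q$, whatever its eigenvalue.
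\end{definition}

\begin{lemma}\label{lem:top}
For all $q\ge0$ and $\mu\in\C$,
\[
\dim\ker(D-\mu)|_{\Gamma^{\le q}}\le\sum_{j=0}^qh_j,\qquad
\dim\E_q\le\sum_{j=0}^q\dim\ker (D')^{q-j+1}|_{\Gamma^j}\le\sum_{j=0}^q(j+1)h_j .
\]
If $\Xi\ne0$ on a dense subset of $M$, then $\E_q=0$.
\end{lemma}

\begin{proof}
Let $O$ be the open set where $\Xi\neq0$. If $\psi|_O\ne0$, the degree of $(D\psi)|_O$ exceeds that of $\psi|_O$ by $3$. So the elements of $\E_q$ vanish on $O$. This proves the last claim and shows that $\Xi\psi=0$ on $M$ for $\psi\in\E_q$.

For a $D$-stable subspace $E\subset\E_q$, let $E_j\subset\Gamma^j$ consist of the degree $j$ components of the elements of $E\cap\Gamma^{\le j}$. Then $\dim E=\sum_j\dim E_j$, $D'E_j\subset E_{j+1}$ and $E_{q+1}=0$. Thus $(D')^{q-j+1}E_j=0$, and the kernel of this composite has dimension at most $h_j+\dots+h_q$. If $D=\mu$ on $E$, then $D'E_j=0$.
\end{proof}

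\section{A Morse inequality on the projectivised tangent bundle}

\subsection{The CR structure}

Let $SM$ be the unit sphere bundle and $N=SM/U(1)$ the bundle of complex tangent lines. The connection, $g$ and the round metric on the spheres give $N$ a Riemannian metric. The fibres of $N\to M$ have volume $\pi^{n-1}/(n-1)!$.

We compute on the unitary frame bundle, which projects to $SM$ by $b\mapsto v=b(e_n)$; here $e_1,\dots,e_n$ is the standard basis of $\C^n$. The standard horizontal fields $B(u)$ and the fundamental fields $A^*$ satisfy
\[
[A^*,A'^*]=[A,A']^*,\quad [A^*,B(u)]=B(Au),\quad [B(u),B(u')]=-B(T(u,u'))-R(u,u')^* .
\]
For $w\perp e_n$ define $A_w\in\mathfrak u(n)$ by $A_we_n=w$ and $A_wu=-\langle u,w\rangle e_n$ for $u\perp e_n$. Put $X=B(e_n)$, $Y=B(Je_n)$ and, for $j<n$,
\[
Z=\half(X-iY),\qquad E_j=\half\bigl(B(e_j)-iB(Je_j)\bigr),\qquad V_j=\half\bigl(A_{e_j}^*-iA_{Je_j}^*\bigr).
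\]
The fields $X,Y,Z$ descend to $SM$. The form $\vartheta$ given by $\vartheta(A^*)=g(Ae_n,Je_n)$ and $\vartheta(B(u))=0$ is a connection on $SM\to N$. We have
\begin{equation}\label{eq:brackets}
\begin{gathered}
[\bar V_j,Z]=[\bar V_j,\bar V_k]=0,\qquad [V_j,Z]=E_j,\qquad \vartheta([V_j,\bar V_k])=-i\delta_{jk},\\
[\bar Z,Z]=\tfrac i2\bigl(B(T(v,Jv))+R(v,Jv)^*\bigr),
\end{gathered}
\end{equation}
and $[V_j,\bar V_k]$ projects to zero on $N$.

Put $U_j=\bar V_j$ for $j<n$ and $U_n=Z$. Their projections span an involutive subbundle $\V\subset TN^\C$ of rank $n$. Moreover $\V\oplus\bar\V=\F^\C$, where $\F\subset TN$ has real rank $2n$ and codimension $2n-2$. By (\ref{eq:brackets}), $\F$ and its first brackets span $TN$.

Let $\Lambda\to N$ be the line bundle whose sections are the functions on $SM$ with $\psi(e^{tJ}v)=e^{it}\psi(v)$, with the connection induced by $\vartheta$. Then $\Gamma^q$ consists of the sections of $L\otimes\Lambda^q$ annihilated by the $\nabla_{\bar V_j}$. By (\ref{eq:Dprime}), $D'=\frac i\hbar\nabla_Z$ on $SM$. So $\ker D'|_{\Gamma^q}$ is the space of sections annihilated by $\nabla_U$ for all $U\in\V$.

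To treat the case of equality later we allow a weight. For a smooth real function $f$ on $N$, let $\theta_f$ be the real $1$-form which vanishes on $\F^\perp$ and satisfies $i\theta_f(U)=Uf$ for $U\in\V$. In the rest of this section $\Lambda$ carries the Hermitian connection $\nabla+i\theta_f$, again written $\nabla$, with curvature $R^\Lambda$. Multiplication by $e^{-qf}$ identifies $\ker D'|_{\Gamma^q}$ with
\[
\mathcal Z_q=\{s\in\Gamma(N,L\otimes\Lambda^q)\mid \nabla_Us=0\text{ for all }U\in\V\}.
\]
For $\xi\in T^*_pN$ annihilating $\F_p$, consider the $2$-form on $\F_p^\C$
\[
\Omega_\xi(W,W')=R^\Lambda(W,W')+i\xi([W,W'])=i(\vartheta+\xi)([W,W'])+i\,d\theta_f(W,W').
\]
The last expression is tensorial and can be evaluated on the fields $U_j,\bar U_j$ of the frame bundle. By (\ref{eq:brackets}), $\Omega_\xi$ vanishes on $\V\times\V$. The Hermitian matrix $Q_\xi=(\Omega_\xi(\bar U_j,U_k))_{j,k}$ is
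\begin{equation}\label{eq:Q}
Q_\xi=\begin{pmatrix}\mathrm{Id}_{n-1}&(i\xi(E_j))_j\\ *&\half\bigl(H-\xi(T(v,Jv))\bigr)\end{pmatrix}+\bigl(i\,d\theta_f(\bar U_j,U_k)\bigr)_{j,k}.
\end{equation}
Here we identify $\xi$ with a vector orthogonal to $v$ and $Jv$, so $\sum_j|\xi(E_j)|^2=\frac14|\xi|^2$. The set of $\xi$ with $Q_\xi>0$ is therefore bounded. Define
\[
b_f(p)=\frac1{\pi^n(2\pi)^{2n-2}}\int_{Q_\xi>0}\det Q_\xi\,d\xi,\qquad I(f)=\int_Nb_f .
\]
For $n=1$ there is no integration over $\xi$.

\subsection{Estimates for the derivatives}

Norms are $L^2$ norms, $q\geq1$, and $C$ denotes constants independent of $q$ and of the sections involved.

\begin{lemma}\label{lem:apriori}
Every $s\in\mathcal Z_q$ satisfies $\|\nabla s\|\le Cq\|s\|$ and $\|(\nabla s)|_\F\|\le Cq^{1/2}\|s\|$.
\end{lemma}

\begin{proof}
The curvature of $L\otimes\Lambda^q$ is $O(q)$, and $\nabla_W^*=-\nabla_{\bar W}-\operatorname{div}\bar W$ for a complex vector field $W$. So for every section $\sigma$,
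\begin{equation}\label{eq:parts}
\|\nabla_{\bar W}\sigma\|^2\le C\bigl(\|\nabla_W\sigma\|^2+\|\nabla_{[W,\bar W]}\sigma\|\,\|\sigma\|+q\|\sigma\|^2\bigr).
\end{equation}
Choose finitely many vector fields $W_a$ on $N$ generating the vertical part of $\V$, and finitely many $Z_b$ generating the line spanned by $Z$. Since $[W_a,\bar W_a]$ is vertical, we can sum (\ref{eq:parts}) over $a$ and absorb the bracket terms:
\begin{equation}\label{eq:vert}
\sum_a\|\nabla_{\bar W_a}\sigma\|^2\le C\Bigl(\sum_a\|\nabla_{W_a}\sigma\|^2+q\|\sigma\|^2\Bigr).
\end{equation}

Let $\|s\|=1$ and $m=\|\nabla s\|+q$. By (\ref{eq:parts}),
\begin{equation}\label{eq:F}
\|(\nabla s)|_\F\|^2\le Cm .
\end{equation}
Let $S=[W_a,\bar Z_b]$. For each $c$ we have $\nabla_{W_c}\nabla_Ss=\nabla_{[W_c,S]}s+O(q)s$, which has norm at most $Cm$. So (\ref{eq:vert}), applied to $\nabla_Ss$, gives $\|\nabla_{\bar W_a}\nabla_Ss\|\le Cq^{1/2}m$. Also $\nabla_Ss=\nabla_{W_a}\nabla_{\bar Z_b}s+O(q)s$. Pairing this with $\nabla_Ss$ and integrating by parts, we get
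\[
\|\nabla_Ss\|^2\le\|\nabla_{\bar Z_b}s\|\bigl(\|\nabla_{\bar W_a}\nabla_Ss\|+Cm\bigr)+Cqm\le Cq^{1/2}m^{3/2}.
\]
By (\ref{eq:parts}) the same bound holds for $\bar S$. The fields $S$ and $\bar S$ span $TN^\C$ modulo $\F^\C$. Hence $m^2\le Cq^{1/2}m^{3/2}$, that is $m\le Cq$, and (\ref{eq:F}) gives the second estimate.
\end{proof}

\subsection{The inequality}

\begin{proposition}\label{prop:morse}
For every smooth $f$, $\ \limsup_{q\to\infty}q^{2-3n}h_q\le I(f)$.
\end{proposition}

\begin{proof}
\emph{Averaging.} Take a finite partition of unity $(\rho_\nu)$ on $N$. Near the support of each $\rho_\nu$ take an orthonormal frame $X_1,\dots,X_{4n-2}$ with $U_j=\half(X_{2j-1}+iX_{2j})$ for $j\le n$; it comes from a local section of the frame bundle over $N$. For $\eta=(y,t)\in\R^{2n}\times\R^{2n-2}$ put
\[
X_\eta=q^{-1/2}\sum_ay_aX_a+q^{-1}\sum_lt_lX_{2n+l}.
\]
Let $s_p(\eta)$ be the value of $s$ at time $1$ on the integral curve of $X_\eta$ from $p$, transported back to $p$ by parallelism. Fix a small $\varepsilon>0$ and a smooth probability density $\chi$ supported in $|\eta|\le\varepsilon$. Put $P_\nu s(p)=\int\chi(\eta)s_p(\eta)\,d\eta$.

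For $|\eta|\le\varepsilon$ and times in $[0,1]$, the flow of $X_\eta$ has Jacobian between $\half$ and $2$. By Lemma \ref{lem:apriori}, $\|\nabla_{X_\eta}s\|\le C\varepsilon\|s\|$ for $s\in\mathcal Z_q$. Integrating along the flow gives $\sum_\nu\int\rho_\nu|P_\nu s-s|^2\le C^2\varepsilon^2\|s\|^2$, with $C$ independent of $\varepsilon$. Hence $(1-C\varepsilon)^2\|s\|^2\le\sum_\nu\int\rho_\nu|P_\nu s|^2$. Summing over an orthonormal basis of $\mathcal Z_q$, we obtain
\begin{equation}\label{eq:trace}
(1-C\varepsilon)^2h_q\le\sum_\nu\int_N\rho_\nu\,\beta_{\nu,q},\qquad
\beta_{\nu,q}(p)=\sup_{s\in\mathcal Z_q,\ \|s\|\le1}|P_\nu s(p)|^2 .
\end{equation}
In the coordinates $\eta$ the volume element is $q^{2-3n}(1+o(1))\,d\eta$ on bounded sets, uniformly in $p$. So $q^{2-3n}\beta_{\nu,q}\le C\|\chi\|^2$ for large $q$. By Fatou's lemma, and since $\varepsilon$ is arbitrary, it suffices to prove
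\begin{equation}\label{eq:pointwise}
\limsup_{q\to\infty}q^{2-3n}\beta_{\nu,q}(p)\le b_f(p).
\end{equation}

\emph{Rescaling.} Fix $p$ and sections $s^{(q)}\in\mathcal Z_q$ of norm at most $1$, along a sequence realising this upper limit. Identify the fibre at $p$ isometrically with $\C$. A subsequence of $q^{(2-3n)/2}s^{(q)}_p$ converges weakly in $L^2_{\rm loc}$ to a function $u(y,t)$ with $\|u\|\le1$. We must show that $|\int\chi u|^2\le b_f(p)$.

Let $x_a$ be the unscaled exponential coordinates of the frame, and write $[X_b,X_a](p)=\sum_kc_{ba}^kX_k(p)$. The identity $\sum x_aX_a=\sum x_a\partial_a$ implies
\[
X_a=\partial_a+\half\sum_{b,k}x_bc_{ba}^k\partial_k+O(|x|^2).
\]
In the radial gauge the connection form of $\Lambda$ is $\half\sum x_bR^\Lambda_p(X_b,X_a)\,dx_a+O(|x|^2)$, and that of $L$ is $O(|x|)$. So for $a\le2n$ the operator $q^{-1/2}\nabla_{X_a}$, written in the coordinates $\eta$, has coefficients converging in $C^\infty_{\rm loc}$ to those of
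\[
\widehat X_a=\partial_{y_a}+\half\sum_{b\le2n}y_b\Bigl(R^\Lambda_p(X_b,X_a)+\sum_lc_{ba}^{2n+l}\partial_{t_l}\Bigr).
\]
Thus $(\widehat X_{2k-1}+i\widehat X_{2k})u=0$ for $k\le n$, in the sense of distributions.

\emph{The model.} Put $w_j=y_{2j-1}+iy_{2j}$, so that $\sum y_bX_b=\sum(w_j\bar U_j+\bar w_jU_j)$. Let $\hat u(w,\xi)$ be the Fourier transform of $u$ in $t$. As $\Omega_\xi$ vanishes on $\V\times\V$, for almost every $\xi$ the function $\hat u(\cdot,\xi)\in L^2(\C^n)$ satisfies
\[
\Bigl(\partial_{\bar w_k}+\half\sum_j(Q_\xi)_{jk}w_j\Bigr)\hat u=0\qquad(k\le n).
\]
So $\hat u$ is the product of an entire function and $\exp\bigl(-\half\sum(Q_\xi)_{jk}w_j\bar w_k\bigr)$. It vanishes unless $Q_\xi>0$, because a square integrable entire function on a complex line is zero. If $Q_\xi>0$, the reproducing kernel of the Fock space gives
\[
|\hat u(w,\xi)|^2\le\pi^{-n}\det Q_\xi\,\|\hat u(\cdot,\xi)\|^2\qquad\text{for all }w.
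\]
Fourier inversion, the Cauchy--Schwarz inequality and Plancherel's formula now give $|u|^2\le b_f(p)\|u\|^2$ almost everywhere. As $\chi$ is a probability density, (\ref{eq:pointwise}) follows.
\end{proof}

\section{Kernels and eigenspinors}

\subsection{The rate of growth}

\begin{theorem}\label{thm:main}
Consider a compact symplectic manifold of dimension $2n$, with any $\Mpc$-structure, any positive compatible almost complex structure and any $\Mpc$-connection. Then, for every $\mu\in\C$,
\begin{align}
\limsup_{q\to\infty}\;q^{2-3n}\dim\ker D'|_{\Gamma^q}&\le\K,\label{eq:A}\\
\limsup_{q\to\infty}\;q^{1-3n}\dim\ker(D-\mu)|_{\Gamma^{\le q}}&\le\frac{\K}{3n-1},\label{eq:B}\\
\limsup_{q\to\infty}\;q^{-3n}\dim\E_q&\le\frac{\K}{3n}.\label{eq:C}
\end{align}
All these spaces are finite dimensional for each $q$.
\end{theorem}

\begin{proof}
Take $f=0$ and put $\tau=T(v,Jv)^\perp$. By (\ref{eq:Q}),
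\[
\det Q_\xi=\half H-\half g(\xi,\tau)-\tfrac14|\xi|^2=\tfrac14\bigl(2\kappa-|\xi+\tau|^2\bigr),
\]
and $Q_\xi>0$ exactly when this is positive. Since $\int_{\R^{2n-2}}(r-|\xi|^2)_+\,d\xi=\pi^{n-1}r_+^n/n!$, we find
\[
b_0=\frac{\kappa_+^n}{2^n\pi^{2n-1}n!},\qquad I(0)=\K .
\]
So (\ref{eq:A}) is a case of Proposition \ref{prop:morse}. The other statements follow from Lemma \ref{lem:top}.
\end{proof}

\subsection{Smooth spinor fields in negative curvature}

A smooth spinor field is a smooth section of the bundle of smooth vectors of the Fock representation. It is a series $\psi=\sum\psi_l$, with $\psi_l\in\Gamma^l$, such that $\|\psi_l\|$ and $\|\nabla\psi_l\|$ decrease faster than any power of $l$. The torsion condition below is satisfied by the canonical Hermitian connection of any pair $(\omega,J)$.

\begin{theorem}\label{thm:neg}
Suppose that $\alpha$ is an $\MUc$-connection with $T(v,Jv)=0$ and $H(v)<0$ for all unit vectors $v$. Then the smooth eigenspinors of $D$ are polynomial, and together they span a finite dimensional space.
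\end{theorem}

\begin{proof}
The torsion vector vanishes, so $D''=(D')^*$. We first show that for some $c>0$ and $l_0$,
\begin{equation}\label{eq:coercive}
\|D'\psi\|^2\ge\|D''\psi\|^2+cl^2\|\psi\|^2\qquad(\psi\in\Gamma^l,\ l\ge l_0).
\end{equation}
Let $\|\cdot\|_S$ be the $L^2$ norm on $SM$. The Fock norm on $\Gamma^l$ is given by $\|\psi\|^2=\gamma_l\|\psi\|_S^2$, where $\gamma_{l+1}/\gamma_l=2\hbar(l+n)$. Hence $\|D'\psi\|^2=\hbar^{-2}\gamma_{l+1}\|\nabla_Z\psi\|_S^2$ and, by duality,
\[
\|D''\psi\|^2\le\hbar^{-2}\gamma_l^2\gamma_{l-1}^{-1}\|\nabla_Z^*\psi\|_S^2\le\hbar^{-2}\gamma_{l+1}\|\nabla_Z^*\psi\|_S^2 .
\]
Now $[\nabla_Z^*,\nabla_Z]=-\nabla_{[\bar Z,Z]}+O(1)$. By (\ref{eq:brackets}), $\nabla_{[\bar Z,Z]}\psi$ is $\half lH\psi$ plus a derivative along the fibres of $N$, and by (\ref{eq:vert}) the latter has norm $O(l^{1/2})\|\psi\|_S$. Therefore
\[
\|\nabla_Z\psi\|_S^2-\|\nabla_Z^*\psi\|_S^2\ge\bigl(\half l\min|H|-Cl^{1/2}\bigr)\|\psi\|_S^2,
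\]
and (\ref{eq:coercive}) follows.

Let $D\psi=\mu\psi$ with $\psi\neq 0$ smooth; then $\mu$ is real. Put $c_l=\operatorname{Re}\langle D''\psi_l,\psi_{l-1}\rangle$. Pairing the equation $D'\psi_{l-1}+D''\psi_{l+1}=\mu\psi_l$ with $D'\psi_{l-1}-D''\psi_{l+1}$ gives
\[
\|D'\psi_{l-1}\|^2-\|D''\psi_{l+1}\|^2=\mu(c_l-c_{l+1}).
\]
Sum over $l>k$, where $k\ge l_0$, and use (\ref{eq:coercive}):
\[
\|D''\psi_{k+1}\|^2+c\sum_{l\ge k}l^2\|\psi_l\|^2\le\mu c_{k+1}\le\|D''\psi_{k+1}\|^2+\tfrac14\mu^2\|\psi_k\|^2 .
\]
Taking $4ck^2>\mu^2$ shows that $\psi$ is polynomial. Its top component lies in $\ker D'$, so it has degree less than $l_0$ by (\ref{eq:coercive}). Thus $\psi$ lies in the finite dimensional space $\E_{l_0}$.
\end{proof}

\section{K\"ahler manifolds}

In this section $J$ is integrable and $\alpha$ is an $\MUc$-connection inducing the Levi-Civita connection. In particular $\kappa=H$.

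\subsection{A holomorphic description of the kernels}

Suppose that the curvature of $L$ has type $(1,1)$, so that $\bar L=L^{-1}$ is holomorphic. Choose local potentials, $\omega=i\partial\bar\partial\phi_\nu$. Glue the local bundles $\mathcal O\oplus\Omega^1$ by the holomorphic maps $(c,\gamma)\mapsto(c,\gamma+c\,\partial(\phi_\nu-\phi_{\nu'}))$. We obtain an extension
\[
0\to\Omega^1\to\W\to\mathcal O\to0
\]
whose class is a fixed non-zero multiple of $[\omega]$. This is the bundle underlying the canonical extension of Greb and Wong \cite{GW}. The pairs $(1,\partial\phi_\nu)$ define a global smooth section $\mathbf a$ of $\W$.

Put $\T=\W^*$. For $q\ge j\ge 0$ we realise the fibre of the Schur power $\Sch_{(q,j)}\T$ as the space of polynomials $\Sigma(a,b)$ on $\W_x\times\W_x$, of bidegree $(q,j)$, with $\Sigma(a,b+ta)=\Sigma(a,b)$.

\begin{theorem}\label{thm:hol}
For $0\le j\le q$ there is a natural antilinear isomorphism
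\[
H^0(M,\bar L\otimes\Sch_{(q,j)}\T)\simeq\ker(D')^{q-j+1}|_{\Gamma^j}.
\]
In particular $h_q=\dim H^0(M,\bar L\otimes\Sch_{(q,q)}\T)$ depends on the metric only through its K\"ahler class.
\end{theorem}

\begin{proof}
To $\Sigma$ associate the section $\sigma$ of $\bar L\otimes S^j(T^{*(0,1)}M)$ given by $\sigma(u)=\Sigma(\mathbf a,\bar\partial_u\mathbf a)$. We show that $\Sigma\mapsto\bar\sigma$ is an isomorphism of the corresponding sheaves.

Take holomorphic coordinates $x^k$, a potential $\phi$ and a holomorphic frame of $\bar L$. Put $w_k=\partial\phi/\partial x^k$ and $\zeta_k=\bar\partial w_k$. The $\zeta_k$ are, up to a constant, metrically dual to the holomorphic fields $\partial/\partial x^k$, so they are parallel in the $(0,1)$ directions. The dual frame $\delta^k$ of $T^{0,1}M$ satisfies $\delta^kw_l=\delta_{kl}$, and hence $[\delta^k,\delta^l]=0$. Write $\sigma$ as a polynomial in $\zeta$. Up to a constant, the conjugate of $D'$ is $\zeta\cdot\delta=\sum\zeta_k\delta^k$, where $\delta^k$ acts on the coefficients. The equation to be solved is
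\begin{equation}\label{eq:killing}
(\zeta\cdot\delta)^{q-j+1}\sigma=0 .
\end{equation}

Let $\mathcal P$ be the space of polynomials in $(\mathbf w,\zeta)\in\C^n\times\C^n$, homogeneous of degree $j$ in $\zeta$ and annihilated by $(\zeta\cdot\partial_{\mathbf w})^{q-j+1}$. Cauchy's formula \cite{GoW} reads
\[
\C[\mathbf w,\zeta]=\bigoplus_{r\ge b\ge0}\Sch_{(r,b)}\C^n\otimes\Sch_{(r,b)}\C^2 .
\]
The second factor has one line in each $\zeta$-degree from $b$ to $r$, and $\zeta\cdot\partial_{\mathbf w}$ is its raising operator. So $\mathcal P\simeq\bigoplus_{b\le j\le r\le q}\Sch_{(r,b)}\C^n$, and its elements have degree at most $q$ in $\mathbf w$. By the branching rule from $GL_{n+1}$ to $GL_n$ \cite{GoW}, $\dim\mathcal P=\dim\Sch_{(q,j)}\C^{n+1}$.

The map $\Sigma\mapsto\Sigma((1,\mathbf w),(0,\zeta))$ is injective. It takes values in $\mathcal P$: as $\Sigma$ is a highest weight vector of weight $q-j$ for $\mathfrak{sl}_2$, it is annihilated by $(b\cdot\partial_a)^{q-j+1}$. By dimension this map is an isomorphism onto $\mathcal P$.

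It remains to see that the solutions of (\ref{eq:killing}) are exactly the $\sigma=p(x;w(x),\zeta)$, for a unique holomorphic $\mathcal P$-valued function $p$. For such a $\sigma$, the operator $\delta^k$ acts as $\partial/\partial\mathbf w_k$ on $p$. So $\sigma$ solves (\ref{eq:killing}) and determines $p$. Conversely, let $\sigma$ be a smooth solution. As the $\delta^k$ commute, $(\mathbf w\cdot\delta)^d\sigma(x)$ lies in $\mathcal P$ for all $x$ and $d$, so it vanishes for $d>q$. Put
\[
p(x;\mathbf w,\zeta)=\sum_{|I|\le q}\frac{(\mathbf w-w(x))^I}{I!}\,(\delta^I\sigma)(x,\zeta).
\]
This lies in $\mathcal P$, which is invariant under translations in $\mathbf w$, and it equals $\sigma$ at $\mathbf w=w(x)$. The sum for $\delta^kp$ telescopes to zero, so $p$ is holomorphic in $x$.
\end{proof}

Together with Lemma \ref{lem:top} this gives a bound for $D$ in every degree.

\begin{corollary}\label{cor:hol}
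$\dim\E_q\le\sum_{j=0}^q\dim H^0(M,\bar L\otimes\Sch_{(q,j)}\T)$.
\end{corollary}

\subsection{The case of equality}

\begin{theorem}\label{thm:rigid}
Let $M$ be K\"ahler with $n\ge2$ and $\K>0$. If equality holds in (\ref{eq:A}), then $M$ is holomorphically isometric to $\C P^n$ with a multiple of the Fubini--Study metric.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:morse}, equality implies $I(f)\ge I(0)$ for all $f$. We compute the first variation of $I$. Put
\[
G_f=\mathrm{Id}+\bigl(i\,d\theta_f(V_j,\bar V_k)\bigr)_{j,k<n},\qquad \ell_f=i\,d\theta_f(\bar Z,Z).
\]
For $f$ small in $C^2$ we have $G_f>0$. As $T=0$, (\ref{eq:Q}) gives
\[
\det Q_\xi=\det G_f\,\bigl(\half H+\ell_f-z^*G_f^{-1}z\bigr),
\]
where $z\in\C^{n-1}$ is a translate of $(i\xi(E_j))_j$. Again $Q_\xi>0$ exactly when the determinant is positive. The substitution $z=G_f^{1/2}z'$ yields
\[
I(f)=c_n\int_N(\det G_f)^2\,(H+2\ell_f)_+^n,\qquad c_n=\frac1{2^n\pi^{2n-1}n!}.
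\]

For a field $U$ in $\V$ we have $i\,d\theta_f(\bar U,U)=(\bar UU+U\bar U)f-i\theta_f([\bar U,U])$. Hence $\operatorname{Tr}(G_f-\mathrm{Id})=\half\Delta^{\mathrm v}f$, where $\Delta^{\mathrm v}=\operatorname{div}\vgrad$ is the Laplacian of the fibres of $N$. Next, $[\bar Z,Z]$ projects to $\frac i2$ times the vertical vector $w=(R(v,Jv)v)^\perp$, and $\theta_f(w)=(Jw)f$. The symmetries of a K\"ahler curvature tensor give $Jw=\frac14\vgrad H$. So
\[
\ell_f=\half(X^2+Y^2)f+\tfrac18\langle\vgrad H,\vgrad f\rangle .
\]
Take $f=tH$. Since $n\ge2$, the function $r\mapsto r_+^n$ is $C^1$ and $H_+^{n-1}$ is Lipschitz. The fields $X$ and $Y$ preserve the volume of $SM$. Integrating by parts,
\begin{align*}
\frac1{c_n}\frac d{dt}\Big|_{0}I(tH)
&=\int_N\Bigl(H_+^n\,\Delta^{\mathrm v}H+nH_+^{n-1}\bigl((X^2+Y^2)H+\tfrac14|\vgrad H|^2\bigr)\Bigr)\\
&=-\int_{H>0}\Bigl(\tfrac{3n}4H^{n-1}|\vgrad H|^2+n(n-1)H^{n-2}\bigl((XH)^2+(YH)^2\bigr)\Bigr).
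\end{align*}
This derivative must vanish. So on the non-empty open set $\{H>0\}$ the function $H$ is annihilated by $\F$, hence by its brackets, and is locally constant. By continuity and connectedness, $H$ is a positive constant on $N$. Then $M$ has positive sectional curvature and is simply connected by Synge's theorem. A complete simply connected K\"ahler manifold of constant positive holomorphic sectional curvature is $\C P^n$ \cite[Chapter IX, \S7]{KN}.
\end{proof}

\subsection{The example of $\C P^n$}

The kernels on $\C P^n$ were decomposed under $SU(n+1)$ in \cite[Section 4.3]{CGLR}, where the strings and the parity rule used below were found. We obtain the dimensions from Theorem \ref{thm:hol}.

\begin{proposition}\label{prop:cpn}
Let $M=\C P^n$ with the Fubini--Study metric, and let $L$ be trivial with the trivial connection. Then
\[
h_q\sim\K\,q^{3n-2},\qquad\dim\ker D|_{\Gamma^{\le q}}\sim\frac12\cdot\frac{\K}{3n-1}\,q^{3n-1},\qquad\K=\frac{2^n}{(n!)^2(n-1)!}.
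\]
Equality holds in Corollary \ref{cor:hol} for every $q$, and $q^{-3n}\dim\E_q$ has a positive limit.
\end{proposition}

\begin{proof}
With $H=4$ the volume is $\pi^n/n!$, which gives $\K$. The group $H^1(\C P^n,\Omega^1)$ is one dimensional, so $\W$ is the Euler extension and $\T\simeq\mathcal O(1)\otimes\C^{n+1}$. By Theorem \ref{thm:hol} and Weyl's dimension formula,
\begin{equation}\label{eq:d}
d(q,j):=\dim\ker(D')^{q-j+1}|_{\Gamma^j}=\binom{q+j+n}{n}\,\frac{q-j+1}{q+1}\binom{q+n}{n}\binom{j+n-1}{n-1}.
\end{equation}
In particular $h_q=d(q,q)\sim\K q^{3n-2}$.

Each $\Gamma^j$ is multiplicity free under $SU(n+1)$, by Frobenius reciprocity and the branching rule. So the finite dimensional module $\mathcal N_q=\bigoplus_{j\le q}\ker(D')^{q-j+1}|_{\Gamma^j}$ is a direct sum of maximal strings $M_b\to M_{b+1}\to\dots\to M_r\to0$. Here $M_j\subset\Gamma^j$ is irreducible, $r\le q$, and $D'$ maps $M_j$ isomorphically onto $M_{j+1}$ for $j<r$. As $D''=(D')^*$, each string is stable under $D$. Thus $\mathcal N_q\subset\E_q$, and Lemma \ref{lem:top} gives equality. So $\dim\E_q=\sum_jd(q,j)$, which is asymptotic to a positive multiple of $q^{3n}$.

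On a string, $D$ is given by a tridiagonal matrix of size $r-b+1$, with zero diagonal and non-zero adjacent entries. Its kernel is one copy of $M_r$ if $r-b$ is even, and is zero otherwise. Let $m(r,b)$ be the sum of $\dim M_r$ over the strings with ends $b$ and $r$. Then $\sum_bm(r,b)=h_r$ and
\[
m(r,b)=d(r,b)-d(r-1,b)-d(r,b-1)+d(r-1,b-1),
\]
with the conventions $d(r-1,r)=d(r,-1)=0$. For $n\ge2$ the right-hand side of (\ref{eq:d}) is a polynomial of degree $3n-1$ which respects these conventions. So $m$ is a polynomial of degree at most $3n-3$, and $\sum_{b=0}^r(-1)^bm(r,b)=O(r^{3n-3})$. The strings with $r-b$ even therefore contribute $\half h_r+O(r^{3n-3})$, and we sum over $r\le q$. For $n=1$ one finds $m(r,0)=2r+1$ and $m(r,b)=0$ for $b>0$, with the same conclusion.
\end{proof}

\begin{remark}\label{rem:open}
The three exponents in Theorem \ref{thm:main}, the constant in (\ref{eq:A}) and the bound of Corollary \ref{cor:hol} are therefore optimal. We do not claim that the constants in (\ref{eq:B}) and (\ref{eq:C}) are optimal. For $\mu=0$, the best constant in (\ref{eq:B}) lies between $\half\K/(3n-1)$ and $\K/(3n-1)$.

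For $\MUc$-connections on surfaces the smaller value is the correct one. In positive genus, $h_q$ counts the holomorphic sections of a line bundle whose degree is bounded above, so $h_q$ is bounded. On the sphere, $D''|_{\Gamma^l}$ is, for $l\ge1$, a Cauchy--Riemann operator on a line bundle of degree $\deg L-2l$, so it is injective for large $l$. The lowest component of an element of $\ker D$ lies in $\ker D''$. Hence the polynomial solutions with only odd components form a finite dimensional space, and $\dim\ker D|_{\Gamma^{\le q}}\le\sum_{2j\le q}h_{2j}+O(1)$.

For $n\ge2$ we have not been able to decide whether the factor $\half$ holds in general. We also do not know the case of equality in (\ref{eq:A}) outside the K\"ahler setting.
\end{remark}

\end{document}
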